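\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{notation}[lemma]{Notation}

\def\CC{\mathbb C}
\def\HH{\mathbb H}
\def\LL{\mathbb L}
\def\PP{\mathbb P}
\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\def\Oc{\mathcal O}
\def\Hc{\mathcal H}
\def\Cm{\mathfrak C}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Spec{\operatorname{Spec}}
\def\Bl{\operatorname{Bl}}
\def\Kvar{K_0(\operatorname{Var})}
\def\arw{\longrightarrow}

\title{Calabi--Yau pairs, $\LL$-equivalence and Hodge isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

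\begin{document}

\begin{abstract}
Two varieties are $\LL$-equivalent if a power of the affine line annihilates the difference of their classes in the Grothendieck ring. The Calabi--Yau pairs associated to homogeneous roofs are examples. We show that $\LL$-equivalence preserves the intersection form together with the Hodge structure: $\LL$-equivalent smooth complex projective varieties have Hodge isometric cohomology over $\QQ$, and over $\ZZ_p$ for every odd prime $p$. For Calabi--Yau varieties of any dimension we construct a Hodge isometry of transcendental parts which is integral away from the conductor of the ring of Hodge endomorphisms. As an application, any two $\LL$-equivalent $K3$ surfaces are connected by twisted derived equivalences, and they are derived equivalent whenever this ring is integrally closed.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A general hyperplane section $M$ of a homogeneous roof of rank $r$ determines two Calabi--Yau varieties $Y_1$ and $Y_2$. They are expected to be derived equivalent \cite{kr}. Rampazzo \cite{rampazzo} extended this conjecture to Calabi--Yau fibrations and proved it for several types of roofs. What all these pairs visibly have in common is a relation in the Grothendieck ring of varieties: computing the class of $M$ by means of its two projections one finds
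\begin{equation}\label{eq_roof}
    \LL^{r-1}\left([Y_1]-[Y_2]\right)=0,
\end{equation}
where $\LL$ is the class of the affine line. Varieties whose difference is annihilated by a power of $\LL$ are called \emph{$\LL$-equivalent} \cite{ks}. The Pfaffian--Grassmannian pair has the same property \cite{borisov, martin}, although it does not come from a roof. One is thus led to ask whether $\LL$-equivalence of Calabi--Yau varieties, with no further geometric input, implies derived equivalence. This is open already for $K3$ surfaces, where by the derived Torelli theorem it asks for a Hodge isometry of transcendental lattices.

Two kinds of results are available. Kapustka and Rampazzo \cite{kr} obtain Hodge isometries for pairs associated to roofs, using the geometry of $M$. For an arbitrary $\LL$-equivalence, Efimov \cite{efimov} compares the integral Hodge structures, without their intersection forms. Building on his method, Meinsma \cite{meinsma} proved that very general $\LL$-equivalent $K3$ surfaces are derived equivalent. There the only Hodge endomorphisms of the transcendental lattice are the integers, so the Hodge structure determines the form up to a scalar. In the presence of real or complex multiplication this is no longer true (see Remark \ref{rem_example}).

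In this paper we show that the form is nevertheless an invariant of $\LL$-equivalence. All varieties in the following statements are smooth, connected and projective over $\CC$, and integral cohomology is taken modulo torsion.

\begin{theorem}[Theorem \ref{thm_isometry}]\label{thm_intro_1}
    Let $X$ and $Y$ be $\LL$-equivalent, and let $R$ be either $\QQ$ or $\ZZ_p$ with $p$ odd. Then there is a graded $R$-Hodge isomorphism $H^\bullet(X)\otimes R\arw H^\bullet(Y)\otimes R$ which preserves the intersection form.
\end{theorem}

Such isometries do not by themselves produce one over $\ZZ$. The next result controls this passage on the transcendental lattice $T(X)\subset H^n(X)$ of an $n$-fold with $h^{n,0}=1$, for instance a Calabi--Yau variety. The ring $\Oc$ of Hodge endomorphisms of $T(X)$ is an order in a number field $E$, whose ring of integers we call $\Oc_E$.

\begin{theorem}[Corollary \ref{cor_CY}]\label{thm_intro_2}
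    Let $X$ and $Y$ be $\LL$-equivalent of dimension $n\geq1$, with $h^{n,0}(X)=1$. Then there is a Hodge isometry $\varphi:T(X)_\QQ\arw T(Y)_\QQ$ which identifies $T(X)\otimes\ZZ_p$ with $T(Y)\otimes\ZZ_p$ for every prime $p$ not dividing $[\Oc_E:\Oc]$. One has $\varphi(T(X))=T(Y)$ in each of the following cases:
    \begin{enumerate}
        \item[(a)] $\Oc=\Oc_E$;
        \item[(b)] $E$ is totally real, $[\Oc_E:\Oc]$ is odd and $\Spec\Oc_E\arw\Spec\Oc$ is injective.
    \end{enumerate}
\end{theorem}

In dimension two these statements lift to derived categories.

\begin{theorem}[Theorem \ref{thm_K3}]\label{thm_intro_3}
    Any two $\LL$-equivalent $K3$ surfaces are connected by a chain of twisted derived equivalences, and have isomorphic rational Chow motives. In cases \emph{(a)} and \emph{(b)} they are derived equivalent.
\end{theorem}

This falls short of a full answer to the question above. We do not obtain an untwisted equivalence for $K3$ surfaces outside cases (a) and (b), and in higher dimension our conclusions are only cohomological.

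The proofs rest on Bittner's presentation of the Grothendieck ring \cite{bittner}. Lemma \ref{lem_lattices} is a local form of Efimov's argument. The Witt class of Section \ref{sec_isometries} refines the signature; Witt-type invariants of the Grothendieck ring without Hodge structures appear in \cite{bsy}. Lemma \ref{lem_extension} is close in spirit to Burke's description of the graded Grothendieck ring as a quadratic extension \cite{burke}. The integral statement comes from Proposition \ref{prop_determinant}, which records Hermitian determinants in all degrees at once.

\subsection{Organization of the paper}
In Section \ref{sec_construction} we give a criterion for invariance under $\LL$-equivalence and describe the intersection forms of projective bundles and blowups. Theorem \ref{thm_intro_1} is proved in Section \ref{sec_isometries}. Section \ref{sec_integral} introduces the Hermitian determinant and uses it to construct integral isometries. Section \ref{sec_applications} contains the applications to Calabi--Yau pairs and to $K3$ surfaces.

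\section{Construction}\label{sec_construction}

\subsection{Notation and conventions}
A \emph{manifold} is a smooth connected complex projective variety. For a manifold $Z$ we write $H^k(Z)$ for $H^k(Z,\ZZ)$ modulo torsion, and $\langle a,b\rangle=\int_Z a\cup b$. A \emph{Hodge lattice} is a free $\ZZ$-module of finite rank with a polarizable pure Hodge structure. We identify a Hodge lattice with its Tate twists whenever the weight is clear from the context. The symbols $\Hom$ and $\End$ refer to morphisms of Hodge structures. For a ring $R$, an \emph{$R$-Hodge morphism} $H\otimes R\arw H'\otimes R$ is an element of $\Hom(H,H')\otimes R$. For a $\ZZ$-module $N$ we set $N_p=N\otimes\ZZ_p$.

We use the rings $A=\ZZ[t,t^{-1}]$ and $A^+=\ZZ[t+t^{-1}]$, and for $l\geq0$ we set
\begin{equation}
    I_l=\{1-l,\,3-l,\,\dots,\,l-1\},\qquad [l]=\sum_{s\in I_l}t^s\in A^+,
\end{equation}
with $I_0=\emptyset$. Note that $A$ is a free $A^+$-module with basis $1,t$.

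\subsection{A note on Bittner's theorem}
By \cite[Theorem 3.1]{bittner}, the group $\Kvar$ has a presentation whose generators are the isomorphism classes of manifolds and whose relations are
\begin{equation}\label{eq_bittner}
    [\Bl_CZ]-[D]=[Z]-[C].
\end{equation}
Here $C\subsetneq Z$ is a submanifold and $D$ is the exceptional divisor of the blowup. We will use the following consequence.

\begin{lemma}\label{lem_extension}
    Let $M$ be an $A^+$-module, and let $\epsilon$ assign an element of $M$ to each isomorphism class of manifolds. Suppose that:
    \begin{enumerate}
        \item[$\circ$] $\epsilon(\PP(\mathcal E))=[c]\,\epsilon(C)$ for every vector bundle $\mathcal E$ of rank $c\geq1$ on a manifold $C$;
        \item[$\circ$] $\epsilon(\Bl_CZ)=\epsilon(Z)+[c-1]\,\epsilon(C)$ for every submanifold $C\subset Z$ of codimension $c\geq1$.
    \end{enumerate}
    Then $\epsilon(X)=\epsilon(Y)$ for any two $\LL$-equivalent manifolds of the same dimension.
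\end{lemma}

\begin{proof}
    Set $\mu(Z)=t^{\dim Z}\otimes\epsilon(Z)\in A\otimes_{A^+}M$. In Equation \ref{eq_bittner} let $d=\dim Z$ and let $c$ be the codimension of $C$. Then
    \begin{align*}
        \mu(\Bl_CZ)-\mu(Z)&=t^d[c-1]\otimes\epsilon(C),\\
        \mu(D)-\mu(C)&=\left(t^{d-1}[c]-t^{d-c}\right)\otimes\epsilon(C).
    \end{align*}
    The two coefficients are both equal to $\sum_{i=1}^{c-1}t^{d-c+2i}$, so $\mu$ defines a group homomorphism on $\Kvar$. Moreover
    \[
        \mu(\LL[Z])=\mu(Z\times\PP^1)-\mu(Z)=\left(t^{d+1}[2]-t^d\right)\otimes\epsilon(Z)=t^2\mu(Z).
    \]
    Since $t$ is invertible, $\LL$-equivalent manifolds of the same dimension satisfy $1\otimes\epsilon(X)=1\otimes\epsilon(Y)$. The map $M\arw A\otimes_{A^+}M$ is injective because $1$ is part of an $A^+$-basis of $A$.
\end{proof}

\subsection{Projective bundles and blowups}
The two operations in Lemma \ref{lem_extension} affect the intersection form in the same way.

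\begin{definition}\label{def_string}
    Let $C$ be a manifold of dimension $m$, let $l\geq0$ and $\sigma=\pm1$, and let $d\equiv m+l-1\pmod 2$. A \emph{string} on $C$ of length $l$, sign $\sigma$ and center $d$ is a graded Hodge lattice
    \begin{equation}
        S^{d+j}=\bigoplus_{s\in I_l}S^{d+j}_s,\qquad S^{d+j}_s=H^{m+j+s}(C),
    \end{equation}
    with graded symmetric pairings of Hodge structures $S^{d+j}\times S^{d-j}\arw\ZZ$, such that the pairing between $S^{d+j}_s$ and $S^{d-j}_{s'}$
    \begin{enumerate}
        \item[$\circ$] vanishes if $s+s'>0$;
        \item[$\circ$] is $\sigma$ times the intersection form of $C$ if $s+s'=0$.
    \end{enumerate}
\end{definition}

\begin{lemma}\label{lem_strings}
    Let $C$ be a manifold.
    \begin{enumerate}
        \item If $D$ is the projectivization of a vector bundle of rank $c$ on $C$, then $H^\bullet(D)$ is a string on $C$ of length $c$, sign $+1$ and center $\dim D$.
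        \item If $C$ has codimension $c$ in a manifold $Z$, then $H^\bullet(\Bl_CZ)$ is the orthogonal sum of $H^\bullet(Z)$ and a string on $C$ of length $c-1$, sign $-1$ and center $\dim Z$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Call $\rho:D\arw C$ the projection and $\xi$ the relative hyperplane class. The integral cohomology of $D$ is the direct sum of the $\xi^i\rho^*H^\bullet(C)$ for $0\leq i\leq c-1$. We give the $i$-th summand the index $s=c-1-2i$. Claim (1) follows since $\rho_*\xi^k=0$ for $k<c-1$ and $\rho_*\xi^{c-1}=1$.

    For (2), let $\iota$ be the embedding of the exceptional divisor $D$, whose normal bundle has first Chern class $-\xi$. By \cite[Theorem 7.31]{voisin}, the integral cohomology of $\Bl_CZ$ is the direct sum of $H^\bullet(Z)$ and the $\iota_*(\xi^{i-1}\rho^*H^\bullet(C))$ for $1\leq i\leq c-1$. The latter summands push forward to zero on $Z$, hence are orthogonal to $H^\bullet(Z)$. We give them the indices $s=c-2i$. One has
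    \[
        \left\langle\iota_*(\xi^{i-1}\rho^*a),\,\iota_*(\xi^{i'-1}\rho^*b)\right\rangle=-\int_D\xi^{i+i'-1}\rho^*(a\cup b),
    \]
    which is zero for $i+i'<c$ and equals $-\langle a,b\rangle$ for $i+i'=c$.
\end{proof}

\section{Hodge isometries of \texorpdfstring{$\LL$}{L}-equivalent varieties}\label{sec_isometries}

\subsection{Preparatory lemmas}
Let $R$ be $\QQ$ or $\ZZ_p$. Denote by $\Hc^k_R$ the idempotent completion of the category of Hodge lattices of weight $k$ and $R$-Hodge morphisms. Its endomorphism rings are finite $R$-algebras, hence semiperfect and complete with respect to their radicals. In particular the Krull--Schmidt theorem holds in $\Hc^k_R$. In the next lemma $p=2$ is allowed.

\begin{lemma}[cf.\ \cite{efimov}]\label{lem_lattices}
    If $X$ and $Y$ are $\LL$-equivalent manifolds, then $H^k(X)\simeq H^k(Y)$ in $\Hc^k_R$ for every $k$. In particular $\dim X=\dim Y$.
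\end{lemma}

\begin{proof}
    Let $G$ be the direct sum over $k\in\ZZ$ of the split Grothendieck groups of the categories $\Hc^k_R$. By the decompositions used in Lemma \ref{lem_strings}, the assignment $Z\mapsto\sum_k[H^k(Z)]\in G$ respects Equation \ref{eq_bittner}. It turns multiplication by $\LL$ into a Tate twist, which is an automorphism of $G$. Therefore $[H^k(X)]=[H^k(Y)]$ for every $k$, and the Krull--Schmidt theorem gives the isomorphisms.
\end{proof}

For the rest of this section assume that $2$ is invertible in $R$. The category $\Hc^k_R$ has the duality $P\mapsto P^*=P^\vee(-k)$. By a \emph{form} we mean an object with a $(-1)^k$-symmetric isomorphism to its dual. We write $\HH(P)$ for the hyperbolic form on $P\oplus P^*$. We need two standard facts, for which we refer to \cite{qss} and \cite[Chapter II]{knus}.
\begin{enumerate}
    \item[$\circ$] \emph{Reduction.} If $P$ is a totally isotropic direct summand of a form $F$, then $F\simeq(P^\perp/P)\perp\HH(P)$.
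    \item[$\circ$] \emph{Cancellation.} In a Krull--Schmidt category with duality, where $2$ is invertible and endomorphism rings are complete with respect to their radicals, $F_1\perp F\simeq F_2\perp F$ implies $F_1\simeq F_2$.
\end{enumerate}
Let $W^k$ be the Grothendieck group of forms in $\Hc^k_R$ modulo hyperbolic forms. Tate twists identify $W^k$ with $W^{k+2}$. By Poincar\'e duality, a manifold $Z$ of dimension $d$ has a class
\begin{equation}
    w(Z)=\left[H^d(Z),\langle\ ,\ \rangle\right]\in W^0\oplus W^1.
\end{equation}

\begin{lemma}\label{lem_witt}
    If $X$ and $Y$ are $\LL$-equivalent manifolds, then $w(X)=w(Y)$.
\end{lemma}

\begin{proof}
    Consider a string $S$ on $C$ of length $l$, sign $\sigma$ and center $d$. The summand $\bigoplus_{s>0}S^d_s$ of $S^d$ is totally isotropic, with orthogonal $\bigoplus_{s\geq0}S^d_s$. By reduction, the class of $S^d$ is $\sigma w(C)$ if $l$ is odd and zero if $l$ is even.

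    Now apply Lemma \ref{lem_strings} to a blowup with center of codimension $c$. If $c$ is odd, then $w(\Bl_CZ)=w(Z)$ and $w(D)=w(C)$. If $c$ is even, then $w(\Bl_CZ)=w(Z)-w(C)$ and $w(D)=0$. In both cases Equation \ref{eq_bittner} is respected, so $w$ is a homomorphism on $\Kvar$. Since $w(Z\times\PP^1)=0$, one has $w(\LL x)=-w(x)$ for all $x$, and the claim follows.
\end{proof}

\subsection{Rational and local isometries}

\begin{theorem}[Theorem \ref{thm_intro_1}]\label{thm_isometry}
    Let $X$ and $Y$ be $\LL$-equivalent manifolds, and let $R$ be $\QQ$ or $\ZZ_p$ with $p$ odd. Then there is a graded $R$-Hodge isomorphism $H^\bullet(X)\otimes R\arw H^\bullet(Y)\otimes R$ preserving the intersection form.
\end{theorem}

\begin{proof}
    Let $n$ be the common dimension. In degree $k<n$ take any isomorphism given by Lemma \ref{lem_lattices}, and in degree $2n-k$ take the inverse of its transpose. In degree $n$, Lemma \ref{lem_witt} gives an isometry
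    \begin{equation}\label{eq_stable}
        H^n(X)\perp F\perp\HH(P)\simeq H^n(Y)\perp F\perp\HH(Q)
    \end{equation}
    for some form $F$ and some objects $P,Q$. Forgetting the pairings, and using Lemma \ref{lem_lattices} and the Krull--Schmidt theorem, we get $P\oplus P^*\simeq Q\oplus Q^*$. Thus $Q$ is obtained from $P$ by replacing some indecomposable summands with their duals. Since $\HH(N^*)\simeq\HH(N)$ for every $N$, it follows that $\HH(P)\simeq\HH(Q)$. We conclude by cancellation in Equation \ref{eq_stable}.
\end{proof}

\section{Hermitian determinants and integral isometries}\label{sec_integral}

\subsection{Setup and notation}

\begin{notation}\label{notation}
    Let $V$ be a simple polarizable rational Hodge structure of weight $n$ such that $E=\End(V)$ is a field. Let $q$ be a polarization of $V$ up to sign, and let $e\mapsto\bar e$ be the adjoint involution of $E$. Under any embedding of $E$ in $\CC$ this involution is complex conjugation. Fix an $\Oc_E$-stable lattice $\Lambda\subset V$.
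    \begin{enumerate}
        \item[$\circ$] A \emph{Hermitian lattice} is a finitely generated projective $\Oc_E$-module $N$ with a nondegenerate Hermitian form on $N\otimes\QQ$. No integrality or unimodularity is required. If the involution is trivial, Hermitian means symmetric.
        \item[$\circ$] Isometry classes of Hermitian lattices of rank one form a group under tensor product. We call $\Cm$ its quotient by the class of $(\Oc_E,-\bar xy)$, and we write $\Cm$ additively.
        \item[$\circ$] The top exterior power of a Hermitian lattice $N$, with the form given by Gram determinants, defines a class $\det N\in\Cm$. This class is additive on orthogonal sums, and it does not change if the form is multiplied by $-1$.
    \end{enumerate}
\end{notation}

Let $Z$ be a manifold of dimension $d$. For $k\equiv n\pmod2$ set
\begin{equation}
    P^k(Z)=\Hom\left(\Lambda\left(\tfrac{n-k}{2}\right),H^k(Z)\right),
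\end{equation}
and set $P^k(Z)=0$ for the other values of $k$. These are finitely generated torsion free $\Oc_E$-modules, hence projective. For $a\in P^k(Z)$ and $b\in P^{2d-k}(Z)$ there is a unique $h(a,b)\in E$ such that
\begin{equation}\label{eq_h}
    \langle a(v),b(v')\rangle=q\left(v,h(a,b)v'\right)\qquad\text{for all }v,v'\in V.
\end{equation}
The pairing $h$ is sesquilinear. It satisfies $h(b,a)=\overline{h(a,b)}$, because $q$ and the intersection form in these degrees are both $(-1)^n$-symmetric. It is also nondegenerate. In fact, if $a\neq0$ then Poincar\'e duality gives a surjection of Hodge structures $H^{2d-k}(Z)_\QQ\arw V^\vee\simeq V$, and a multiple $b$ of a splitting has $h(a,b)\neq0$. We therefore have Hermitian lattices
\begin{equation}
    N_0(Z)=P^d(Z),\qquad N_j(Z)=P^{d-j}(Z)\oplus P^{d+j}(Z)\quad\text{for }j>0,
\end{equation}
where in the second case both summands are isotropic.

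\subsection{Invariance of the determinant}
Unlike the Witt class, the determinant does not vanish on the lattices $N_j$ with $j>0$, and these contribute to the middle degree of a blowup. We must then keep track of all of them. Let $\bar A$ be the quotient of the abelian group $A$ by the subgroup spanned by the elements $t^j-t^{-j}$. This subgroup is stable under $t+t^{-1}$, so $\bar A$ is an $A^+$-module. Denote by $\tau_j=\tau_{-j}$ the image of $t^j$. The $\tau_j$ with $j\geq0$ form a $\ZZ$-basis of $\bar A$. We define
\begin{equation}
    \epsilon(Z)=\sum_{j\geq0}\det N_j(Z)\otimes\tau_j\ \in\ \Cm\otimes_\ZZ\bar A.
\end{equation}

\begin{proposition}\label{prop_determinant}
    If $X$ and $Y$ are $\LL$-equivalent manifolds, then $\det N_j(X)=\det N_j(Y)$ in $\Cm$ for every $j\geq0$.
\end{proposition}

\begin{proof}
    The definitions of $N_j$ and $\epsilon$ make sense for a string $S$, with its center in place of the dimension. By Lemmas \ref{lem_extension} and \ref{lem_strings}, it is enough to show that
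    \begin{equation}\label{eq_epsilonstring}
        \epsilon(S)=[l]\,\epsilon(C)
    \end{equation}
    for every string $S$ of length $l$ on a manifold $C$. Let $m=\dim C$ and let $d$ be the center.

    Decompose $N_j(S)$ according to the index $s\in I_l$. The parts of indices $s$ and $s'$ are orthogonal for $s+s'>0$, and they are rationally dual for $s+s'=0$. The Gram matrix is thus block anti-triangular, and its determinant depends only on the blocks with $s+s'=0$. Hence we may set all other blocks to zero, keeping the underlying modules fixed, without changing $\epsilon(S)$. We may also assume that the sign is $+1$.

    Label by $(a,s)\in\ZZ\times I_l$ the copy of $P^{m+a}(C)$ of index $s$. It lies in degree $d+a-s$, and it now pairs only with the copy labelled $(-a,-s)$. So $\bigoplus_jN_j(S)$ is an orthogonal sum indexed by the orbits of $(a,s)\mapsto(-a,-s)$. There are three kinds of orbits.
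    \begin{enumerate}
        \item[$\circ$] The orbit of $(a,s)$ with $a>0$ gives a copy of $N_a(C)$ and contributes $\det N_a(C)\otimes\tau_{a-s}$. Summing over $s\in I_l$ we get $\det N_a(C)\otimes[l]\tau_a$.
        \item[$\circ$] The orbit of $(0,s)$ with $s>0$ gives two isotropic copies of $P=P^m(C)$ paired by $h$. Let $\delta$ be the Hermitian form on $\det P$. Up to a constant sign, the determinant of this lattice is $\det P\otimes\det P$ with the form whose value on $x\otimes y$ is
        \[
            \delta(x,y)\,\overline{\delta(x,y)}=\delta(x,x)\,\delta(y,y).
        \]
        The contribution is therefore $2\det N_0(C)\otimes\tau_s=\det N_0(C)\otimes(\tau_s+\tau_{-s})$.
        \item[$\circ$] If $l$ is odd, the fixed point $(0,0)$ contributes $\det N_0(C)\otimes\tau_0$.
    \end{enumerate}
    The last two kinds add up to $\det N_0(C)\otimes[l]\tau_0$. This proves Equation \ref{eq_epsilonstring}.
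\end{proof}

\subsection{From determinants to isometries}
When $V$ has multiplicity one in the middle cohomology, the lattice $N_0$ has rank one and coincides with its determinant. This leads to the main result of this section.

\begin{theorem}\label{thm_integral}
    Let $X$ and $Y$ be $\LL$-equivalent manifolds of dimension $n$. Let $V\subset H^n(X)_\QQ$ be a simple Hodge substructure of multiplicity one, contained in the primitive cohomology, and suppose that $E=\End(V)$ is a field. Call $V'\subset H^n(Y)_\QQ$ the unique substructure isomorphic to $V$, and set
    \[
        T=V\cap H^n(X),\qquad T'=V'\cap H^n(Y),\qquad\Oc=\End(T).
    \]
    Then there are a Hodge isometry $\varphi:V\arw V'$ and units $b_p\in(\Oc_E)_p^\times$ such that
    \begin{equation}\label{eq_local}
        T'_p=\varphi(b_pT_p)\quad\text{for every prime }p,\qquad b_p\bar b_p=1\quad\text{for }p\text{ odd}.
    \end{equation}
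    In particular $\varphi(T_p)=T'_p$ if $p\nmid[\Oc_E:\Oc]$. Moreover $\varphi(T)=T'$ in cases \emph{(a)} and \emph{(b)} of Theorem \ref{thm_intro_2}.
\end{theorem}

\begin{proof}
    Existence and uniqueness of $V'$ follow from Lemma \ref{lem_lattices}. Since $V$ is primitive of multiplicity one, by the hard Lefschetz theorem $V(1)$ does not occur in $H^{n-2}(X)_\QQ\simeq H^{n-2}(Y)_\QQ$. Hence $V'$ is primitive too. By the Hodge--Riemann relations, the restrictions $q$ and $q'$ of the intersection forms polarize $V$ and $V'$ up to the same sign.

    We apply Notation \ref{notation} to $(V,q)$. One has $N_0(X)_\QQ=\End(V)$ and $N_0(Y)_\QQ=\Hom(V,V')$, both of dimension one over $E$. By Proposition \ref{prop_determinant} there is an isomorphism of $\Oc_E$-modules $N_0(X)\arw N_0(Y)$ which preserves $h$ up to sign. It has the form $a\mapsto\varphi\circ a$ for a Hodge isomorphism $\varphi:V\arw V'$, so that
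    \begin{equation}\label{eq_global}
        N_0(Y)=\varphi\circ N_0(X),\qquad h(\varphi,\varphi)=\pm1.
    \end{equation}
    By Equation \ref{eq_h}, the second equality says that $\varphi^*q'=\pm q$. The negative of a polarization is not a polarization, so $\varphi$ is an isometry.

    Now fix a prime $p$. By Lemma \ref{lem_lattices} there is an isomorphism $\psi_p:H^n(X)\arw H^n(Y)$ in $\Hc^n_{\ZZ_p}$. For $p$ odd we choose it to be an isometry, as we can by Theorem \ref{thm_isometry}. Every Hodge morphism $H^n(X)\arw H^n(Y)$ maps $T$ into $T'$, and every Hodge morphism in the other direction maps $T'$ into $T$. Thus $\psi_p$ restricts to an isomorphism $T_p\arw T'_p$. This restriction lies in $\Hom(V,V')\otimes\QQ_p$, so it equals $\varphi\circ b_p$ for some $b_p\in(E\otimes\QQ_p)^\times$. For $p$ odd both $\psi_p$ and $\varphi$ are isometries, whence $b_p\bar b_p=1$. This gives Equation \ref{eq_local}.

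    Let us show that $b_p$ is a unit. Composition with $\psi_p$ is an isomorphism $N_0(X)_p\arw N_0(Y)_p$. Comparing with Equation \ref{eq_global} we find $b_pN_0(X)_p=N_0(X)_p$. Since $N_0(X)$ is a nonzero fractional ideal of $\Oc_E$, this forces $b_p\in(\Oc_E)_p^\times$.

    If $\Oc_p=(\Oc_E)_p$, then $b_pT_p=T_p$ and $\varphi(T_p)=T'_p$. A lattice is determined by its completions, so case (a) follows. In case (b) it remains to consider odd primes $p$ dividing $[\Oc_E:\Oc]$. The involution is trivial, so $b_p^2=1$ and $b_p=1-2e$ for an idempotent $e\in(\Oc_E)_p$. The idempotents of $(\Oc_E)_p$ and of $\Oc_p$ correspond to the sets of their maximal ideals. These maximal ideals are in bijection by hypothesis, so $e\in\Oc_p$. Hence $b_p\in\Oc_p^\times$, and again $\varphi(T_p)=T'_p$.
\end{proof}

\section{Calabi--Yau pairs and derived equivalence}\label{sec_applications}

\subsection{Transcendental lattices}
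Let $X$ be a manifold of dimension $n\geq1$ with $h^{n,0}(X)=1$. By semisimplicity, there is a unique simple Hodge substructure $V\subset H^n(X)_\QQ$ with $V^{n,0}\neq0$. The \emph{transcendental lattice} of $X$ is $T(X)=V\cap H^n(X)$. For $K3$ and abelian surfaces it is the orthogonal complement of the N\'eron--Severi lattice.

\begin{corollary}[Theorem \ref{thm_intro_2}]\label{cor_CY}
    If $Y$ is $\LL$-equivalent to $X$, then the conclusions of Theorem \ref{thm_integral} hold for $T=T(X)$ and $T'=T(Y)$.
\end{corollary}

\begin{proof}
    The structure $V$ has multiplicity one since $h^{n,0}(X)=1$, and it is primitive since $H^{n,0}(X)$ is. The division algebra $\End(V)$ acts on the line $V^{n,0}$, hence embeds in $\CC$ and is a field. Finally $h^{n,0}(Y)=1$ by Lemma \ref{lem_lattices}, so that $V'=T(Y)_\QQ$.
\end{proof}

\begin{remark}
    These results apply to the fibrations of \cite{rampazzo}. Consider a Zariski locally trivial homogeneous roof bundle of rank $r$, with projective bundle structures over $\mathcal Z_1$ and $\mathcal Z_2$. Let $\mathcal M$ be a hyperplane section such that the associated zero loci $X_i\subset\mathcal Z_i$ are manifolds. Then
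    \[
        [\mathcal M]=[\mathcal Z_i][\PP^{r-2}]+[X_i]\LL^{r-1}\qquad\text{for }i=1,2.
    \]
    The classes of the fibers $G/P_i$ of $\mathcal Z_i$ over the base are polynomials in $\LL$ with the same product with $[\PP^{r-1}]$. So $[\mathcal Z_1]=[\mathcal Z_2]$, and $X_1$ is $\LL$-equivalent to $X_2$. Over a point this is Equation \ref{eq_roof}.
\end{remark}

\subsection{Derived equivalence of \texorpdfstring{$K3$}{K3} surfaces}
We recall two results on projective $K3$ surfaces $S$ and $S'$.
\begin{enumerate}
    \item[$\circ$] They are derived equivalent if and only if $T(S)$ and $T(S')$ are Hodge isometric \cite{mukai, orlov}.
    \item[$\circ$] If $H^2(S,\QQ)$ and $H^2(S',\QQ)$ are Hodge isometric, then there are $K3$ surfaces $S=S_0,\dots,S_k=S'$, Brauer classes $\alpha_i,\beta_i$ on $S_i$ and equivalences $D^b(S_{i-1},\alpha_{i-1})\simeq D^b(S_i,\beta_i)$. Moreover the rational Chow motives of $S$ and $S'$ are isomorphic \cite{huybrechts}.
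\end{enumerate}

\begin{theorem}[Theorem \ref{thm_intro_3}]\label{thm_K3}
    Let $S$ and $S'$ be $\LL$-equivalent $K3$ surfaces. Then they are connected by a chain of twisted derived equivalences and have isomorphic rational Chow motives. If $\End(T(S))$ satisfies \emph{(a)} or \emph{(b)} of Theorem \ref{thm_intro_2}, then $D^b(S)\simeq D^b(S')$.
\end{theorem}

\begin{proof}
    Theorem \ref{thm_isometry} gives a Hodge isometry $H^2(S,\QQ)\simeq H^2(S',\QQ)$, which proves the first assertion. Under (a) or (b), Corollary \ref{cor_CY} gives a Hodge isometry $T(S)\simeq T(S')$, which proves the second.
\end{proof}

\begin{remark}\label{rem_example}
    The transcendental Hodge lattice and its discriminant would not suffice to prove Theorem \ref{thm_K3}. Let $E=\QQ(\sqrt3)$, and let $\Phi$ be an $\Oc_E$-valued symmetric form on $T=\Oc_E^3$ with signatures $(2,1)$ and $(0,3)$ at the two real places. Set $q=2\operatorname{tr}_{E/\QQ}\Phi$. A very general period makes $(T,q)$ a Hodge lattice of $K3$ type with $\End(T)=\Oc_E$ \cite{vangeemen}. The unit $u=2+\sqrt3=(1+\sqrt3)^2/2$ is totally positive and is not a square in $E$. The forms $q$ and $q_u=q(u\,\cdot,\cdot)$ are even, of signature $(2,4)$ and of equal discriminant. By \cite[Corollary 2.10]{morrison}, $(T,q)$ and $(T,q_u)$ are transcendental lattices of $K3$ surfaces. A rational Hodge isometry between them would be a square root of $u$ in $E$. By Theorem \ref{thm_isometry}, the two surfaces are not $\LL$-equivalent.
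\end{remark}

\begin{thebibliography}{BSY10}

\bibitem[Bit04]{bittner} F.~Bittner, \emph{The universal Euler characteristic for varieties of characteristic zero}, Compos. Math. 140 (2004), 1011--1032.

\bibitem[Bor18]{borisov} L.~Borisov, \emph{The class of the affine line is a zero divisor in the Grothendieck ring}, J. Algebraic Geom. 27 (2018), 203--209.

\bibitem[BSY10]{bsy} J.-P.~Brasselet, J.~Sch\"urmann and S.~Yokura, \emph{Hirzebruch classes and motivic Chern classes for singular spaces}, J. Topol. Anal. 2 (2010), 1--55.

\bibitem[Bur25]{burke} A.~Burke, \emph{Involution on the graded Grothendieck ring of varieties and $\mathbb D$-singularities}, preprint (2025).

\bibitem[Efi18]{efimov} A.~I.~Efimov, \emph{Some remarks on L-equivalence of algebraic varieties}, Selecta Math. 24 (2018), 3753--3762.

\bibitem[Huy19]{huybrechts} D.~Huybrechts, \emph{Motives of isogenous K3 surfaces}, Comment. Math. Helv. 94 (2019), 445--458.

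\bibitem[Knu91]{knus} M.-A.~Knus, \emph{Quadratic and Hermitian forms over rings}, Springer, 1991.

\bibitem[KR22]{kr} M.~Kapustka and M.~Rampazzo, \emph{Mukai duality via roofs of projective bundles}, Bull. Lond. Math. Soc. 54 (2022), 694--717.

\bibitem[KS18]{ks} A.~Kuznetsov and E.~Shinder, \emph{Grothendieck ring of varieties, D- and L-equivalence, and families of quadrics}, Selecta Math. 24 (2018), 3475--3500.

\bibitem[Mar16]{martin} N.~Martin, \emph{The class of the affine line is a zero divisor in the Grothendieck ring: an improvement}, C. R. Math. 354 (2016), 936--939.

\bibitem[Mei24]{meinsma} R.~Meinsma, \emph{On L-equivalence for K3 surfaces and hyperk\"ahler manifolds}, preprint (2024).

\bibitem[Mor84]{morrison} D.~R.~Morrison, \emph{On K3 surfaces with large Picard number}, Invent. Math. 75 (1984), 105--121.

\bibitem[Muk87]{mukai} S.~Mukai, \emph{On the moduli space of bundles on K3 surfaces, I}, in: Vector bundles on algebraic varieties (Bombay, 1984), Oxford University Press, 1987, 341--413.

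\bibitem[Orl97]{orlov} D.~Orlov, \emph{Equivalences of derived categories and K3 surfaces}, J. Math. Sci. 84 (1997), 1361--1381.

\bibitem[QSS79]{qss} H.-G.~Quebbemann, W.~Scharlau and M.~Schulte, \emph{Quadratic and Hermitian forms in additive and abelian categories}, J. Algebra 59 (1979), 264--289.

\bibitem[Ram20]{rampazzo} M.~Rampazzo, \emph{Calabi--Yau fibrations, simple $K$-equivalence and mutations}, arXiv preprint (2020).

\bibitem[vG08]{vangeemen} B.~van Geemen, \emph{Real multiplication on K3 surfaces and Kuga--Satake varieties}, Michigan Math. J. 56 (2008), 375--399.

\bibitem[Voi02]{voisin} C.~Voisin, \emph{Hodge theory and complex algebraic geometry I}, Cambridge University Press, 2002.

\end{thebibliography}

\end{document}
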